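\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bU}{\mathbb U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BO}{\mathrm{BO}}
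\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dv}{div}

\title{Bi-ordinary complexes and a main conjecture for Selberg zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Iwasawa main conjecture for the Selberg zeta function of a compact Shimura curve over $\Q$. Its arithmetic side is a quaternionic counterpart of the bi-ordinary complex of Castella and Wang-Erickson, whose cohomology detects the ordinary eigenforms with Galois representation split at $p$. A generator of a power of the characteristic ideal interpolates a power of the central values of the Selberg zeta function, twisted by characters of $p$-power conductor. The interpolation factor is explicit up to $p$-adic units that depend on the tame twist only through its dimension. In particular, the central values determine the Iwasawa invariants of bi-ordinary cohomology, and a single central value bounds the number of counterexamples to the Coleman--Greenberg conjecture in a whole congruence class of weights. The link between the two sides is a control theorem: the bi-ordinary complex interpolates the weight 1 coherent cohomology of the regular models of level $\Gamma_1(p^r)$.
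\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The goal of this paper is to give an analytic formula for the characteristic ideal of bi-ordinary cohomology. Castella and Wang-Erickson \cite{CWE} attach to a modular curve a perfect complex over the Iwasawa algebra, the \emph{bi-ordinary complex}, whose cohomology supports the ordinary eigensystems with Galois representation split at $p$. Coleman and Greenberg asked whether a classical eigenform of weight at least $2$ with this property has complex multiplication. In \cite{CWE} this becomes a question about the zeros of the characteristic ideal of the torsion in that cohomology. The authors ask for an analytic expression for this ideal \cite[\S5.2]{CWE}, and how far weight 1 coherent cohomology is a degeneration of their complex \cite[\S1.4]{CWE}.

We address both questions for compact Shimura curves. The analytic object turns out to be the Selberg zeta function.

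\subsection{Main results about Selberg zeta functions}
\label{subsec: intro main}

Let $B/\Q$ be an indefinite quaternion algebra with maximal order $\cO_B$, ramified at a prime $\ell$ and split at a prime $p\geq5$. Let $K\subset(\cO_B\otimes\hat\Z^{(p)})^\times$ be a sufficiently small open subgroup containing $\cO_{B,\ell}^\times$. Let $X/\Z_{(p)}$ be the Shimura curve of level $K$, let $\omega$ be its modular line bundle, and put $w=\deg\omega$. We have $X(\C)=\coprod_i\Gamma_i\backslash\mathfrak H$ with $\Gamma_i\subset\SL_2(\mathbb R)$ cocompact and torsion-free.

A \emph{type} is a continuous finite-dimensional representation $\sigma$ of $K/\cO_{B,\ell}^\times$ over $\overline\Q$. Throughout, $\psi$ is a character of $\Z_p^\times$ of conductor $p^r$ with $r\geq2$. It induces from $\Gamma_0(p^r)$ a representation $I_\psi$ of $\SL_2(\Z_p)$ of dimension $n=p^{r-1}(p+1)$. Both $\sigma$ and $I_\psi$ define unitary representations of the $\Gamma_i$. The weight 1 Selberg zeta function is the entire continuation of
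\[
Z(s,\sigma,\psi)=\prod_i\prod_\gamma\prod_{j\geq0}\det\big(1-\mathrm{sgn}(\mathrm{tr}\,\gamma)\,(\sigma\otimes I_\psi)(\gamma)\,N(\gamma)^{-s-j}\big).
\]
Here $\gamma$ runs over the primitive conjugacy classes of $\Gamma_i$, and $\log N(\gamma)$ is the length of the corresponding geodesic. Let $Z(s)$ be the same product with the trivial representation in place of $\sigma\otimes I_\psi$.

To normalize the central values, define $0\leq a<p-1$ by $\psi(\delta)=\delta^a$ for $\delta\in\mu_{p-1}$, let $B_2(x)=x^2-x+\frac16$, and put
\[
\epsilon(\psi)=\frac{rn}6-\frac{p^{2r-2}-1+6(p-1)^2B_2\big(\frac a{p-1}\big)}{6p^{r-2}(p-1)},\qquad
\Pi=\frac{Z(\half)}{\#H^1(X_{\Z_p},\omega)^2},
\]
\[
Z^\alg(\sigma,\psi)=Z(\half,\sigma,\psi)\cdot\big(p^{w\epsilon(\psi)}\,\Pi^{-n}\big)^{\dim\sigma}.
\]

Let $\Lambda=O[\![\Z_p^\times]\!]$, where $O$ is the ring of integers of a large enough finite extension of $\hat\Q_p^{\mathrm{ur}}$. In \S\ref{sec: BO} we construct the bi-ordinary complex $\BO_\Lambda^\bullet(\sigma)$. Its only cohomology is a torsion module in degree 1. Let $\xi_\sigma$ generate the characteristic ideal of this module.

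\begin{thm}[{Main conjecture, \S\ref{subsec: proof}}]
\label{thm: main}
The numbers $Z^\alg(\sigma,\psi)$ are algebraic and non-zero. There are $p$-adic units $c_\psi$, independent of $\sigma$, with the following property. For every type $\sigma$ there are an integer $h\geq1$ and a generator $\cZ_\sigma$ of the ideal $(\xi_\sigma)^{2h}\subset\Lambda$ such that
\[
\cZ_\sigma(\psi)=\big(c_\psi^{\dim\sigma}\,Z^\alg(\sigma,\psi)\big)^h\qquad\text{for all }\psi.
\]
\end{thm}

Permutation representations $\sigma$ give the Shimura curves of all deeper tame levels that are maximal at $\ell$. The units $c_\psi$ are comparable to the error terms in the two-variable $p$-adic $L$-function of a Hida family \cite{Ki}, which depend on the weight but not on the cyclotomic twist. They do not appear in the following consequences.

\begin{cor}
\label{cor: intro}
\begin{enumerate}
\item Suppose that $\dim\sigma=\dim\sigma'$. For some $h\geq1$, the numbers $\big(Z(\half,\sigma,\psi)/Z(\half,\sigma',\psi)\big)^h$ are the values of a unique element of the total fraction ring of $\Lambda$. This element generates the fractional ideal $(\xi_\sigma/\xi_{\sigma'})^{2h}$.
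\item Let $\mu$ and $\lambda$ be the Iwasawa invariants of $\xi_\sigma$ on the component of $\psi$. For large $r$, with the valuation normalized by $v(p)=1$,
\[
\half\,v\big(Z^\alg(\sigma,\psi)\big)=\mu+\frac\lambda{p^{r-2}(p-1)}.
\]
\end{enumerate}
\end{cor}

\subsection{Bi-ordinary complexes and weight 1 coherent cohomology}

Let $X_r$ and $Y_r$ be the regular models of the covers of $X$ of levels $\Gamma_1(p^r)$ and $\Gamma_1(p^{r-1})\cap\Gamma_0(p^r)$. Let $\cV_\sigma$ be the vector bundle attached to $\sigma$. Let $\Lambda_r$ be the quotient of $O[(\Z/p^r\Z)^\times]$ by the sum of the elements of the subgroup of order $p$.

\begin{thm}[{Theorem \ref{thm: BO}}]
For every $r\geq2$, the complex $\BO_\Lambda^\bullet(\sigma)\otimes_\Lambda\Lambda_r$ is quasi-isomorphic to the cone of
\[
R\Gamma(Y_r,\omega\otimes\cV_\sigma)\longrightarrow R\Gamma(X_r,\omega\otimes\cV_\sigma).
\]
For every $\Lambda$-module $R$ of finite length, $H^0(\BO_\Lambda^\bullet(\sigma)\otimes_\Lambda R)$ is the module of companion pairs of ordinary forms with coefficients in $R$.
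\end{thm}

The second statement is our reason for the name ``bi-ordinary.'' On a modular curve, the degree 0 cohomology in \cite{CWE} likewise matches an ordinary form of weight $k$ with an ordinary form of weight $2-k$ by means of $\theta^{k-1}$. That construction uses $q$-series, and ours is independent of it.

No ordinary projector appears in the first statement, although the genus of $X_r$ grows like $p^{2r}$. The reason is that in weight 1 the operator $U$ is a finite Radon transform, which is invertible on the integral models (Proposition \ref{prop: Radon}).

\subsection{Galois representations}

As in \cite{CWE}, weight $k$ is the point $\phi_k:[z]\mapsto z^{k-1}$ of $\Lambda$. Let $s_k$ be the dimension of the span of the $T_p$-ordinary eigenforms in $H^0(X_{\C_p},\omega^k)$ whose Galois representation is a sum of two characters on a decomposition group at $p$. These forms are special at $\ell$, so none has complex multiplication. The Coleman--Greenberg conjecture therefore predicts that $s_k=0$.

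\begin{thm}[{Theorem \ref{thm: Galois}, \S\ref{subsec: proof}}]
\label{thm: CG intro}
For $k\geq3$, we have $\phi_k(\cZ_1)=0$ if and only if $s_k>0$. If $\psi$ has conductor $p^2$, then
\[
\sum_{\substack{k\geq3\\k\equiv a+1\ (\mathrm{mod}\ p-1)}}s_k\ \leq\ \frac{p-1}2\,v\big(Z^\alg(1,\psi)\big).
\]
\end{thm}

Thus, for these forms, the conjecture says that the $p$-adic Selberg zeta function does not vanish at $s=k/2$ for $k\geq3$. The complex analogue holds because the Euler product converges. At $k=2$ the constant functions produce a zero (Remark \ref{rem: trivial zero}), as they do for Selberg's original function at $s=1$.

We do not prove this non-vanishing. We also do not compute the units $c_\psi$. Consequently the central values determine the quotients in Corollary \ref{cor: intro}(1) and the invariants $\lambda$ and $\mu$ of each $\xi_\sigma$, but we have not shown that they locate the zeros of a single $\xi_\sigma$. Curves with cusps are not treated.

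\subsection{Earlier work}

Companion forms go back to Serre, Gross \cite{Gr} and Coleman \cite{Co}. Breuil--Emerton \cite{BE} characterized them by Galois representations in characteristic 0. For the Coleman--Greenberg question in Hida families see Ghate--Vatsal \cite{GV}, and in weight 2 see Hida \cite{Hi} and Zhao \cite{Zh}. That a companion pair of weight 1 glues to a classical form is the idea of Buzzard--Taylor \cite{BT}. Our control theorem is an integral form of it, and the proof uses a contraction of pole orders like the one in Boxer--Pilloni \cite{BP}.

Sarnak \cite{Sar} identified the central value of the Selberg zeta function with the determinant of the spinor Laplacian. Freixas i Montplet \cite{Fr} and Freixas i Montplet--von Pippich \cite{FP} used arithmetic Riemann--Roch to study its derivative at $s=1$. The comparison of analytic torsion with torsion that carries Galois representations is the theme of Calegari--Venkatesh \cite{CV}, and weight 1 torsion is related to deformation rings by Calegari--Geraghty \cite{CG}. We know of no earlier $p$-adic interpolation of the central values.

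\subsection{Outline of the paper}

Section \ref{sec: curves} fixes conventions. In Section \ref{sec: integral} we prove that $U$ is invertible in weight 1 and compute it on the ordinary locus. Section \ref{sec: BO} constructs the bi-ordinary complex, and Section \ref{sec: Galois} describes its zeros in classical weights. In Section \ref{sec: interpolation} we interpolate quotients of central values. In Section \ref{sec: valuations} we compute the valuations of the central values and complete the proofs.

\section{Shimura curves and modular forms}
\label{sec: curves}

In this section we recall the geometry of $X$ and of its Igusa tower.

\subsection{Conventions}

Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and put $W=W(\overline\F_p)$. We take $K$ inside a group $\Gamma_1(N)$ with $N\geq4$ prime to $p$ and to the discriminant of $B$. Then $X$ is a smooth projective curve, possibly geometrically disconnected. It parameterizes abelian surfaces $A$ with $\cO_B$-action and level structure \cite{Bu}.

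We have $A[p^\infty]=\cG\oplus\cG$, where $\cG$ is self-dual of height 2 and dimension 1. It is a universal deformation at each closed point of the special fiber. Hence statements about level structures at $p$ that are local on $X$ are the same as for modular curves. For a subgroup $C\subset\cG$, we write $A/C$ for $A/(C\oplus C)$ with the transported level structure. We write $\lr p$ for pullback along multiplication of the level structure by $p$.

The bundle $\omega=\omega_\cG$ satisfies $\omega^2\cong\Omega_X$. Since $\omega\oplus\omega$ is the Hodge bundle of $A$, the isomorphism class of $\omega$ is defined over $\overline\Q$ and is Galois invariant.

For a type $\sigma$ we choose a stable $O$-lattice, which gives the bundle $\cV_\sigma$ on $X_O$. The operators below exist at every tame level and commute with change of level. By \'etale descent they act after tensoring with $\cV_\sigma$, which we usually omit from the notation.

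\begin{lem}
\label{lem: vanishing}
Let $Y/\C$ be a Shimura curve covering $X$ whose level contains $\cO_{B,\ell}^\times$ and is arbitrary at $p$. Then $H^0(Y,\omega)=H^1(Y,\omega)=0$.
\end{lem}

\begin{proof}
By Jacquet--Langlands, an eigenform in $H^0(Y,\omega)$ gives a weight 1 newform that is special at $\ell$. This is impossible, because its Galois representation has finite image. Serre duality gives the vanishing of $H^1$.
\end{proof}

\subsection{$p$-adic modular forms and twisting operators}
\label{subsec: Igusa}

Let $\Ig$ be the formal $\Z_p^\times$-torsor over the ordinary locus that parameterizes isomorphisms $\iota:\mu_{p^\infty}\cong\cG^0$. A form of weight $k$ is a function on $\Ig$ with $f(A,z\iota)=z^kf(A,\iota)$. By duality, $\iota$ gives a generator $P(\iota)$ of $\cG^{\text{\'et}}[p^r]$, and $P(z\iota)=z^{-1}P(\iota)$.

The Frobenius lift $F$ sends $(A,\iota)$ to $(A/\cG^0[p],\iota')$, where the dual isogeny carries $\iota'$ to $\iota$. Put $V=F^*$ and $U=p^{-1}\mathrm{Tr}_F$. A fiber of $F^r$ is the scheme of splittings of the connected-\'etale sequence of $\cG[p^r]$. Using $\iota$ and $P(\iota)$, this makes $F^r$ a $\mu_{p^r}$-torsor. Denote the action by $\zeta*x$, and define idempotents $e_j$, for $j\in\Z/p^r\Z$, by
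\[
f(\zeta*x)=\sum_j\zeta^j(e_jf)(x).
\]

The action multiplies a Serre--Tate coordinate $t$ by $\zeta^{\pm1}$, with a sign independent of $r$, so the $e_j$ are compatible as $r$ varies. The operator $\theta=\lim\sum_jje_j$ equals $\pm t\,d/dt$. By \cite{Kz} it is, up to sign, the usual operator defined by the Gauss--Manin connection. On a modular curve, the $e_j$ select the terms of a $q$-series in an arithmetic progression. They form Gouv\^ea's twisting measure \cite{Go}; see also Howe \cite{Ho}.

For a $\Lambda$-module $R$ of finite length, put
\[
M^\pm(R)=\{f\in\cO(\Ig)\otimes R:\ f(A,z\iota)=z[z]^{\pm1}f(A,\iota)\text{ for }z\in\Z_p^\times\}.
\]
These are the sections of coherent sheaves on the ordinary locus, and they are exact in $R$. We extend the definition to finitely generated $R$ by passing to the limit. At $\phi_k$ we obtain the $p$-adic forms of weights $k$ and $2-k$.

For $r$ so large that $1+p^r\Z_p$ acts trivially on $R$, define
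\[
S=\sum_{j\in(\Z/p^r\Z)^\times}[j]^{-1}e_j,\qquad S'=\sum_{j\in(\Z/p^r\Z)^\times}[j]\,e_j.
\]
These operators do not depend on $r$. We have $\zeta*(zx)=z(\zeta^{z^2}*x)$, so that $(e_{z^2j}f)(zx)=z[z]^{\pm1}(e_jf)(x)$ for $f\in M^\pm(R)$. Therefore $S$ maps $M^+(R)$ to $M^-(R)$, and $S'$ maps $M^-(R)$ to $M^+(R)$. The operator $VU$ is the projection to the $\mu_p$-invariants, so
\begin{equation}
\label{eq: relations}
UV=1,\qquad S'S=SS'=1-VU,\qquad US=SV=US'=S'V=0.
\end{equation}

\section{Weight 1 forms: $p$-integral aspects}
\label{sec: integral}

The goal of this section is to describe the action of $U$ on weight 1 forms with primitive character at $p$. Let $r\geq2$.

\subsection{Regular models}

Let $X_r$ parameterize the points $P\in\cG[p^r]$ of exact order $p^r$ in the sense of Drinfeld. It is regular and finite flat over $X$. The point $P$ has exact order $p^r$ if and only if $Q=p^{r-1}P$ has exact order $p$ \cite[Ch.~5, \S6.7]{KM}. Thus
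\[
\alpha:X_r\to X_{r-1},\qquad(A,P)\mapsto(A,pP)
\]
is a $\cG[p]$-torsor. The subgroup scheme $\lr Q$ is defined over $X_{r-1}$ and acts freely on $X_r$ by translation. Its quotient is $Y_r$, which is regular by flat descent. We also have
\[
\beta:X_r\to X_{r-1},\qquad(A,P)\mapsto(A/\lr Q,P).
\]
Both maps factor through $Y_r$. Both are finite maps between regular surfaces, hence flat.

\begin{defn}
The \emph{primitive sheaf} is $\cP_r=\omega\otimes(\cO_{X_r}/\cO_{Y_r})$. It is a vector bundle on $Y_r$, and we use the same symbol for its direct image on $X$.
\end{defn}

The diamond operators $P\mapsto zP$ make $\cP_r$ a $\Lambda_r$-module. It is locally free over $\cO_X\otimes\Lambda_r$. Indeed, we may take $O=W$, and then it is a maximal Cohen--Macaulay module on a regular surface.

\subsection{The operator $U$ as a Radon transform}

Let $(A,P_0)$ be a geometric point of $X_{r-1}$ of characteristic 0. Its fiber under $\alpha$ is the affine plane $\{P:pP=P_0\}$, which has the distinguished direction $Q=p^{r-2}P_0$. A point $(A',P')$ of its fiber under $\beta$ gives an isogeny $\varphi:A\to A'$, dual to $A'\to A$. The set $\varphi^{-1}(P')$ is a line of the plane that is not parallel to $Q$, and each such line arises once. Define
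\[
(Uf)(A,P)=\frac1p\sum_{\text{lines through }P}\varphi^*f(A',P').
\]
Up to $\lr p$, this is the usual Hecke operator in weight 1.

\begin{prop}
\label{prop: Radon}
The operator $U$ is an isomorphism $\beta_*\cP_r\to\alpha_*\cP_r$ of vector bundles on $X_{r-1}$.
\end{prop}

\begin{proof}
Since $X_{r-1}$ is regular, it suffices to check this in codimension 1, so on the generic fiber and over the ordinary locus. On the generic fiber, decompose both sides under translation by $Q$. On each non-trivial eigenspace, $U$ is a multiple of a Fourier matrix of size $p$, and so is invertible.

Over the ordinary locus, a flat base change identifies the plane with $\Z/p\Z\times\mu_p$. Use coordinates $(x,y)$. There are two cases.

Suppose first that $Q$ generates $\mu_p$. The fiber of $\beta$ is the scheme of lines $y=y_0z^x$ with $(y_0,z)\in\mu_p^2$. The isogenies $\varphi$ are \'etale, so $\varphi^*$ is an isomorphism on $\omega$. Bases of the source and target are $y_0^jz^i$ and $y^j\mathbf 1_{x=i}$, with $j\neq0$ and $i$ arbitrary modulo $p$. We compute
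\[
U(y_0^jz^i)=\frac1p\sum_{z\in\mu_p}y^jz^{i-jx}=y^j\,\mathbf 1_{x=i/j},
\]
so $U$ carries one basis to the other.

Suppose next that $Q$ generates $\Z/p\Z$. The fiber of $\beta$ is the disjoint union of two parts. The first consists of the $p$ lines $x=\text{constant}$. On these $\varphi^*$ is $p$ times an isomorphism, so $U$ identifies this part of the source with the functions of $x$ modulo constants. The second part consists of the lines $y=y_0z^x$ with $z$ a generator of $\mu_p$. It contributes the basis elements $y_0^jz^i$ with $i,j\neq0$, and
\[
U(y_0^jz^i)=y^j\big(\mathbf 1_{x=i/j}-\tfrac1p\big).
\]
The function $y^j$ is invariant under $Q$, so it vanishes in $\cP_r$. The functions $\mathbf 1_{x=i/j}$ with $i\neq0$ form a basis of the functions of $x$ modulo constants. Hence $U$ is again an isomorphism.
\end{proof}

\subsection{The ordinary locus}

Over the ordinary locus, $X_r$ is a disjoint union of formal schemes $X_r^b$, for $0\leq b\leq r$, on which the image of $P$ in $\cG^{\text{\'et}}$ has order $p^b$. Let $M_b$ be the module of sections of $\cP_r$ on the $b$th piece, and put $M=\bigoplus_bM_b$.

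The map $\alpha$ sends $b$ to $\max(b-1,0)$, and $\beta$ sends $b$ to $\min(b,r-1)$. Proposition \ref{prop: Radon} therefore gives isomorphisms
\begin{equation}
\label{eq: shift}
M_0\cong M_0\oplus M_1,\qquad M_b\cong M_{b+1}\ \ (1\leq b\leq r-2),\qquad M_{r-1}\oplus M_r\cong M_r.
\end{equation}
In particular, $U^{r-1}$ maps $M_{\geq1}=\bigoplus_{b\geq1}M_b$ isomorphically onto $M_r$.

\begin{defn}
Put $\bM(R)=M^+(R)\oplus M^-(R)$, and define
\[
\bU(f,g)=(Uf,\ \lr p^{-1}Vg+Sf).
\]
By \eqref{eq: relations} this operator is invertible, with $\bU^{-1}(f,g)=(Vf+S'g,\ \lr pUg)$.
\end{defn}

\begin{prop}
\label{prop: J}
There are natural identifications $M_0=M^+(\Lambda_r)$ and $M_r=M^-(\Lambda_r)$. The isomorphism
\[
J:M\to\bM(\Lambda_r),\qquad J(f_0+f_{\geq1})=(f_0,\ U^{r-1}f_{\geq1})
\]
carries $U$ to $\bU$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $p^r$th root of unity. Evaluating a section on $X_r^0$ at $P=\iota(\zeta)$ gives a function on $\Ig$ with values in $\Z_p[\zeta]$. After extension of scalars to $O$, the quotient $\Z_p[\zeta]/\Z_p[\zeta^p]$ is free over $\Lambda_r$ with basis $\zeta$. This identifies $M_0$ with $M^+(\Lambda_r)$, the element $f=\sum_jf_j[j]$ corresponding to $\sum_jf_j\zeta^j$. The component $M_0\to M_0$ of $U$ is $p^{-1}\mathrm{Tr}_F$.

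A point $x=(A_1,\iota)$ of $\Ig$ gives a point $(A,P)$ of $X_r^r$, where $(A,\iota_0)=F^r(x)$ and $P$ is the image of $P(\iota)$. This identifies $X_r^r$ with the Igusa cover of level $p^r$. The map $g\mapsto\sum_jg(A,j^{-1}P)[j]$ then identifies $M_r$ with $M^-(\Lambda_r)$. Exactly one line through $P$ gives a point of $X_r^r$, namely the line with direction $\cG^0[p]$. Hence $U$ acts on $M_r$ by $\lr p^{-1}V$.

By \eqref{eq: shift}, it remains to show that the $M_r$-component of $U^rf$ is $Sf$ for $f\in M_0$. The value of $U^rf$ at $(A,P)$ is a sum over the cyclic subgroups $C$ of order $p^r$ with $C\cap\lr P=0$. The point $(A/C,P)$ lies in $X_r^0$ exactly when $C=\lr{P+\iota_0(\zeta)}$ with $\zeta$ primitive. In that case $A/C$ underlies $\zeta*x$, and the image of $P$ is the image of $\iota_0(\zeta^{-1})$. Thus
\[
(U^rf)(A,P)=p^{-r}\sum_{\zeta\text{ primitive}}\ \sum_jf_j(\zeta*x)\,\zeta^{-j}.
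\]
After inverting $p$, choose the $f_j$ so that they sum to zero over each class modulo $p^{r-1}$. Imprimitive $\zeta$ then contribute zero, and we may sum over all of $\mu_{p^r}$. The result is $\sum_j(e_jf_j)(x)$. This is the coefficient of $[1]$ in $Sf$, as required.
\end{proof}

\section{Bi-ordinary complexes}
\label{sec: BO}

The operator $\bU$ is $\Lambda$-adic. We now show that it determines the condition of regularity at the supersingular points, so that this condition is $\Lambda$-adic as well.

\subsection{The stable lattice}

Let $R$ have finite length. Let $\bK^\pm(R)$ be the direct sum, over the supersingular points, of the modules of formal Laurent expansions of the sheaf defining $M^\pm(R)$. Put $\bK(R)=\bK^+(R)\oplus\bK^-(R)$. The map $F$ is a finite lift of Frobenius, and $S$ and $S'$ are linear over $(F^r)^*\cO$ for large $r$. Hence $\bU$ extends to a topological automorphism of $\bK(R)$.

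A \emph{lattice} is an open bounded $\Lambda$-submodule $\bL$. We call it \emph{stable} if $\bU\bL=\bL$.

\begin{prop}
\label{prop: lattice}
The module $\bK(R)$ has exactly one stable lattice $\bL(R)$, and $\bL(R)$ is an exact functor of $R$. If $R$ is a $\Lambda_r$-module, then $J$ identifies $\bL(R)$ with the sum of the completed stalks of $\cP_r\otimes_{\Lambda_r}R$ at the supersingular points.
\end{prop}

\begin{proof}
Given $0\to R'\to R\to R''\to0$, a stable lattice in $\bK(R)$ induces stable lattices in $\bK(R')$ and $\bK(R'')$.

\emph{Existence.} For a $\Lambda_r$-module $R$, the completed stalks form a stable lattice by Propositions \ref{prop: Radon} and \ref{prop: J}. In general, write $\Lambda_r=\Lambda/(\Phi_r)$. The $\Phi_r$ lie in the Jacobson radical, so $R$ is killed by a power of $p$ and by some product $\Phi_2\cdots\Phi_s$. The ring $\Lambda/(\Phi_2\cdots\Phi_s)$ embeds in $\prod_{r\leq s}\Lambda_r$ with cokernel of finite length. Thus $R$ is a subquotient of a finite sum of modules $\Lambda_r/p^j$, and it inherits a stable lattice.

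\emph{Uniqueness.} By d\'evissage, we may assume that $R=\overline\F_p$ with $[z]$ acting by $z^i$. Then $\bK^\pm$ consists of Laurent sections of $\omega^{1\pm i}\otimes\cV_\sigma$. A sum of stable lattices is stable, so it suffices to compare two of them with $\bL\subset\bL'$. The operator $\bU$ is bijective on the finite-dimensional space $\bL'/\bL$, hence on each of its stable subquotients.

For a non-zero Laurent section $f$ of $\omega^j\otimes\cV_\sigma$ at a supersingular point, put $\nu(f)=\ord f-j/(p-1)$. The section $Vf$ is the Frobenius pullback of $f$ divided by the $j$th power of the Hasse invariant, which has simple zeros. Hence $\nu(Vf)=p\,\nu(f)$. If $j\not\equiv0\pmod{p-1}$, then $\nu$ never vanishes. In that case $V$ is topologically nilpotent on every lattice that it preserves, and the same holds for $\lr p^{-1}V$.

Suppose that $1-i\not\equiv0$. The operator $\bU$ acts on the submodule $\bK^-$ by $\lr p^{-1}V$, so $\bL'\cap\bK^-=\bL\cap\bK^-$. It acts on the quotient $\bK^+$ by $U$. In weight 2, $U$ is the Cartier operator, and in general $U(f\cdot Vg)=Uf\cdot g$. Thus the residue pairing makes $U$ adjoint to $V$ on the Laurent sections of $\omega^{1-i}\otimes\cV_\sigma^\vee$. The same argument, applied to annihilators, shows that $\bL$ and $\bL'$ have the same image in $\bK^+$. Hence $\bL=\bL'$.

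If $1-i\equiv0$, then $1+i\not\equiv0$ because $p\geq5$. We repeat the argument with $\bU^{-1}$, exchanging the roles of $\bK^+$ and $\bK^-$.

Functoriality and exactness follow from uniqueness and the first sentence of the proof.
\end{proof}

\subsection{The construction and the control theorem}

\begin{defn}
A \emph{companion pair} is an element of $\bM(R)$ that lies in a $\bU$-stable submodule of finite length. The \emph{bi-ordinary complex with coefficients in $R$} is
\[
\BO_R^\bullet(\sigma)=[\,\bM(R)\longrightarrow\bK(R)/\bL(R)\,],
\]
placed in degrees 0 and 1.
\end{defn}

Both members of a companion pair are ordinary. For example, an eigenvector $(f,g)$ of weight $k$ with eigenvalue $\alpha$ satisfies $Uf=\alpha f$ and $\lr pUg=\alpha^{-1}g$, and the $p$-depletion of $f$ is $\alpha\theta^{k-1}$ applied to the $p$-depletion of $g$.

\begin{thm}
\label{thm: BO}
There is a complex $\BO_\Lambda^\bullet(\sigma)$ of finite projective $\Lambda$-modules in degrees $0$ and $1$, with compatible quasi-isomorphisms $\BO_\Lambda^\bullet(\sigma)\otimes_\Lambda R\simeq\BO_R^\bullet(\sigma)$. It has the following properties.
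\begin{enumerate}
\item $\BO_\Lambda^\bullet(\sigma)\otimes_\Lambda\Lambda_r\simeq R\Gamma(X_O,\cP_r\otimes\cV_\sigma)$ for $r\geq2$.
\item $H^0(\BO_R^\bullet(\sigma))$ is the module of companion pairs.
\item On each component of $\Lambda$, the differential is a square matrix. Its determinant $\xi_\sigma$ vanishes at no $\psi$ and generates the characteristic ideal of $H^1$.
\item The ideal $(\xi_\sigma)$ is invariant under $[z]\mapsto[z]^{-1}$.
\item The ideal $(\xi_\sigma)$ is independent of the lattice in $\sigma$, multiplicative in direct sums, and invariant under induction from open subgroups of $K$ that contain $\cO_{B,\ell}^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
Both terms of $\BO_R^\bullet(\sigma)$ are exact in $R$. For Artinian quotients $R$ of $\Lambda$, they are therefore flat and commute with base change. When $R$ is a $\Lambda_r$-module, Propositions \ref{prop: J} and \ref{prop: lattice} identify the complex with the complex of principal parts that computes $R\Gamma(X_O,\cP_r\otimes\cV_\sigma\otimes_{\Lambda_r}R)$. This applies to the residue fields of $\Lambda$, so the complexes are perfect. Their derived limit is perfect of amplitude $[0,1]$, and (1) follows.

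The module $H^0(\BO_R^\bullet(\sigma))$ has finite length and is $\bU$-stable. Conversely, a $\bU$-stable submodule of finite length generates, together with $\bL(R)$, a stable lattice. It therefore lies in $\bL(R)$, which proves (2).

By (1) and Lemma \ref{lem: vanishing}, the complex is acyclic over the residue field of each $\psi$. Every component of $\Lambda$ contains such points, so (3) follows.

Inversion exchanges $M^+$ with $M^-$ and $S$ with $S'$. The map $(f,g)\mapsto(g,\lr pf)$ then carries $\bU^{-1}$ to $\lr p\bU$. By uniqueness, $\lr p$ preserves the stable lattice, and so this map respects stable lattices. This proves (4).

In (5), direct sums and induction are compatible with every step of the construction. An inclusion of lattices in $\sigma$ gives a map of complexes that is a quasi-isomorphism after inverting $p$. On each component, the two determinants thus differ by a unit times a power of a uniformizer of $O$. The cokernel of the corresponding map of sheaves in (1) is filtered by bundles on the special fiber of Euler characteristic zero. So the two groups $H^1$ in (1) have the same length on each component, and the power is zero.
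\end{proof}

\begin{rem}
\label{rem: trivial zero}
In weight 2, the pair $(0,1)$ is fixed by $\bU$. Hence $\xi_1$ vanishes at $\phi_2$.
\end{rem}

\section{Galois representations}
\label{sec: Galois}

In this section we identify the zeros of $\xi_1$ in weights $k\geq3$. The second half of the proof follows Coleman \cite[\S7]{Co} and \cite[\S6.3]{CWE}.

\subsection{Zeros in classical weights}

We use two standard facts about overconvergent forms on Shimura curves \cite{Ka}. First, $U$ is completely continuous. Since overconvergent forms are dense, it follows that ordinary $p$-adic forms of integer weight are overconvergent. Second, ordinary forms of weight $k\geq3$ are classical. They are then ordinary stabilizations of forms of level $K$, because $p$-new forms have slope $(k-2)/2$.

\begin{thm}
\label{thm: Galois}
Let $k\geq3$. The order of vanishing of $\xi_1$ at $\phi_k$ is at least $s_k$, and it is zero if $s_k=0$.
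\end{thm}

\begin{proof}
The operator $\theta^{k-1}$ is injective on $p$-adic forms of weight $2-k$. Indeed, a bounded power series in $t-1$ that is killed by a power of $t\,d/dt$ is constant. A locally constant function on $\Ig$ has weight zero, because the Igusa tower is totally ramified at the supersingular points.

Let $f_0\in H^0(X,\omega^k)$ be an ordinary eigenform with $\lr p^{-1}f_0=\varepsilon f_0$. We have $T_p=U+p^{k-1}\lr p^{-1}V$. Let $\alpha$ be the unit root of the Hecke polynomial and put $\beta=\varepsilon p^{k-1}/\alpha$. The stabilizations of $f_0$ are $f_\alpha=(1-\beta V)f_0$ and $f_\beta=(1-\alpha V)f_0$. A pair $(f_\alpha,g)$ with the same diamond character is a $\bU$-eigenvector if and only if
\[
\alpha g-\varepsilon Vg=Sf_\alpha.
\]
Apply $\theta^{k-1}$, using $\theta V=pV\theta$ and $\theta^{k-1}Sf_\alpha=(1-VU)f_\alpha=(1-\beta V)f_\beta$. Since $\theta^{k-1}$ and $1-\beta V$ are injective, the equation is equivalent to
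\begin{equation}
\label{eq: theta critical}
\alpha\,\theta^{k-1}g=f_\beta.
\end{equation}

Suppose that $\phi_k(\xi_1)=0$. After enlarging $O$, the degree 0 cohomology at $\phi_k$ contains a non-zero eigenvector $(f,g)$ for $\bU$ and the Hecke operators. Its $\bU$-eigenvalue is a unit. If $f=0$, the computation above gives $g=0$. So $f$ is a non-zero ordinary eigenform, hence of the form $f_\alpha$, and \eqref{eq: theta critical} is soluble. Conversely, by Theorem \ref{thm: BO}(2), each solution of \eqref{eq: theta critical} gives a class in degree 0. It remains to show that \eqref{eq: theta critical} is soluble if and only if the Galois representation of $f_0$ splits at $p$.

A solution satisfies $Ug=\varepsilon\alpha^{-1}g$, so it is overconvergent. The weight $k$ de Rham cohomology of $X$ injects into the rigid cohomology of the ordinary locus. By the local computation of \cite[\S\S4--5]{Co}, the latter is the cokernel of $\theta^{k-1}$ on overconvergent forms, with Frobenius acting by $p^{k-1}V$. Hence \eqref{eq: theta critical} is soluble if and only if the class of $f_\beta$ is zero. This says that the class of $f_0$ is a Frobenius eigenvector of slope $k-1$.

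By the crystalline comparison theorem \cite{Fal}, the $f_0$-isotypic part of de Rham cohomology is a sum of copies of the filtered isocrystal of its Galois representation. This isocrystal has slopes $0$ and $k-1$. It is a sum of two weakly admissible lines exactly when its Hodge line is the line of slope $k-1$.
\end{proof}

\section{Interpolation of quotients of central values}
\label{sec: interpolation}

We express the quotient of two central values as a trivialization of a determinant line, and we show that this trivialization is defined over $\Lambda$. Identities between determinant lines are understood up to sign; we remove the signs by squaring. We write $\lambda(\cF)=\det R\Gamma(\cF)$, and $1\in\lambda(\cF)$ for the canonical element when $\cF$ is acyclic.

\subsection{Determinant lines}
\label{subsec: det}

Let $R$ be an Artinian local $O$-algebra, and let $\bK$ be a finite sum of copies of the topological $R$-module $R(\!(t)\!)$. In this subsection, lattices $\bL\subset\bK$ are required to have flat quotient. Let $M\subset\bK$ be a flat submodule for which
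\[
R\Gamma(M,\bL):=[M\to\bK/\bL]
\]
is perfect. For a topological automorphism $\eta$ of $\bK$, put
\[
\cD(\eta)=\det R\Gamma(\eta M,\bL)\otimes\det R\Gamma(M,\bL)^{-1}.
\]
Changing $\bL$ changes both determinants by the same line, so $\cD(\eta)$ is independent of $\bL$. Transport by $\eta$ gives isomorphisms $\cD(\eta)\otimes\cD(\eta')\cong\cD(\eta\eta')$. The bases of these lines form the usual determinant central extension by $R^\times$; see \cite{ACK, AP}. If $uM=M$, then $\cD(u)=R$, so the extension splits canonically over the stabilizer of $M$.

\begin{defn}
Suppose that $\eta^mM=M$. Let $\tau(\eta)$ be the canonical basis of $\cD(\eta)^{\otimes m}=\cD(\eta^m)=R$.
\end{defn}

\begin{lem}
\label{lem: invariance}
Let $u$ and $\zeta$ commute with $\eta$.
\begin{enumerate}
\item If $uM=M$, then the equality $\cD(\eta)=\cD(\eta u)$ identifies $\tau(\eta)$ with $\pm\tau(\eta u)$.
\item If $\zeta^m=1$ and $\zeta\bL=\bL$, then $\zeta:R\Gamma(\eta M,\bL)\to R\Gamma(\zeta\eta M,\bL)$ carries $\tau(\eta)$ to $\pm\tau(\zeta\eta)$.
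\end{enumerate}
\end{lem}

\begin{proof}
Choose a lift $\tilde\eta$ of $\eta$. The identification in (1) is multiplication by the canonical lift $\tilde u$. Let $c\in R^\times$ be the commutator of $\tilde u$ and $\tilde\eta$. The extension splits over a group containing $u$ and $\eta^m$, so $c^m=1$. Hence
\[
(\tilde\eta\tilde u)^m=c^{m(m-1)/2}\,\tilde\eta^m\tilde u^m=\pm\tilde\eta^m\tilde u^m,
\]
which is (1). The map in (2) is multiplication by the lift $\tilde\zeta$ given by $\zeta:R\Gamma(M,\bL)\cong R\Gamma(\zeta M,\bL)$. We have $\tilde\zeta^m=1$, and the same argument applies.
\end{proof}

We need the geometric form of this construction. Let $\cF$ be a vector bundle on a smooth proper curve, and let $L$ be a line bundle with a trivialization of $L^m$. Let $s$ be a rational section of $L$ with relative Cartier divisor. Let $\mathsf e$ be a section of $L$ along the completion of this divisor, with $\mathsf e^m=1$. We call such a section \emph{flat}.

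The line $\lambda(\cF L)\lambda(\cF)^{-1}$ is the determinant of $\cF L$ along $\dv s$. Multiplication by $\mathsf e^j$ identifies it with $\lambda(\cF L^{j+1})\lambda(\cF L^j)^{-1}$. The product of these lines for $0\leq j<m$ is trivial. We obtain a basis
\begin{equation}
\label{eq: tau}
\tau(\cF)\in\big(\lambda(\cF L)\lambda(\cF)^{-1}\big)^{\otimes m},
\end{equation}
which commutes with base change and with finite direct images. Over an Artinian base it equals $\tau(\eta)$ for $\eta=s/\mathsf e$. Here $M$ is the module of sections of $\cF$ away from any finite set containing the support of $\dv s$, and $\bL$ is the sum of the completed stalks.

\subsection{Theta quotients}
\label{subsec: theta}

Let $Y$ be a compact hyperbolic Riemann surface of genus $g$, and let $N$ be a theta characteristic twisted by a unitary character. Let $\Delta_N$ be the Dolbeault Laplacian of $N$. We use two known formulas.
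\begin{enumerate}
\item[(A)] If $N$ is acyclic, then $\det\Delta_N$ is $c^{g-1}$ times the central value of the corresponding weight 1 Selberg zeta function, with $c>0$ an absolute constant. See \cite{Sar, BS}; the trace formula with a unitary multiplier is in \cite{He}.
\item[(B)] For fixed $Y$, the function $N\mapsto\det\Delta_N$ on $\mathrm{Pic}^{g-1}(Y)$ is a constant multiple of $\|\theta\|^2$. Here $\theta$ is the section defining the theta divisor $\Theta$, and the metric has translation-invariant curvature \cite{AMV, Fay}.
\end{enumerate}
By (A), Lemma \ref{lem: vanishing} and the Artin formalism, all central values in this paper are positive.

Let $L^m$ be trivial. Call a rational function $T$ on $\mathrm{Pic}^{g-1}(Y)$ a \emph{theta quotient for $L$} if
\[
\dv T=m(t_L^*\Theta-\Theta)\qquad\text{and}\qquad\prod_{j=0}^{m-1}T(NL^j)=\pm1,
\]
where $t_L$ is translation by $L$. Such a function is unique up to $\mu_{2m}$. For a disconnected curve, we take the product over the components.

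\begin{lem}
\label{lem: theta}
The function $T(N)=\tau(N)/1$ is a theta quotient for $L$. Suppose that $Y$ is the cover of $X$ of level $\Gamma_0(p^r)$, that $N$ is $\omega$ twisted by $\psi$, and that $L$ comes from a type $\chi$ of dimension $1$ and order $m$. Then
\[
T(N)^2\in\mu_{2m}\cdot\big(Z(\half,\chi,\psi)/Z(\half,1,\psi)\big)^m.
\]
\end{lem}

\begin{proof}
Over the Picard variety, $\tau$ is a nowhere vanishing section, and the canonical element of $\lambda(N)$ has divisor $-\Theta$. This gives the divisor of $T$. Let $x$ be a basis of $\lambda(NL)\lambda(N)^{-1}$, let $x_j$ be its image under $\mathsf e^j$, and let $y$ be the scalar $x_0\otimes\cdots\otimes x_{m-1}$. Since $\mathsf e^m=1$, we have $\tau(NL^j)=\pm x_j^m/y$ for every $j$. The product of these is $\pm1$. Thus $T$ is a theta quotient.

By (B), the function $\log|T(N)|^2-m\log(\det\Delta_{NL}/\det\Delta_N)$ extends to a pluriharmonic function on the Picard variety, so it is constant. Summing over the translates by $L^j$ shows that the constant is zero. By (A), $|T(N)|^2$ is therefore the $m$th power of the quotient of central values.

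The curve $Y$ is defined over $\Q$, and complex conjugation carries $(N,L)$ to $(\Omega_YN^{-1},L^{-1})$. So $\overline{T(N)}=T'(\Omega_YN^{-1})$ for a theta quotient $T'$ for $L^{-1}$. Since $\Theta$ is symmetric, $N\mapsto T'(\Omega_YN^{-1})$ is a theta quotient for $L$. Hence $\overline{T(N)}\in\mu_{2m}T(N)$.
\end{proof}

\subsection{The interpolation}

\begin{thm}
\label{thm: quotient}
Let $\chi$ be a type of dimension $1$ and order $m$. There is a generator $\cT$ of the fractional ideal $(\xi_\chi/\xi_1)^{2m}$ such that, for all $\psi$,
\[
\cT(\psi)\in\mu_{2m}\cdot\big(Z(\half,\chi,\psi)/Z(\half,1,\psi)\big)^m.
\]
\end{thm}

\begin{proof}
Put $L=\cV_\chi$. An isogeny of $p$-power degree that respects level structures identifies the two pullbacks of $L$, together with their flat sections. In particular $F^*L=L$.

Choose a rational section $s$ of $L$ on $X_O$ with horizontal divisor. Choose a finite set $\Sigma$ of points of the special fiber that is stable under Frobenius and $\lr p$, and that contains the supersingular points and the reduction of the support of $\dv s$. Choose a flat section $\mathsf e$ at each point of $\Sigma$, and put $\eta=s/\mathsf e$.

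In this proof we allow poles at all points of $\Sigma$. At the ordinary points of $\Sigma$ we use the lattice of regular sections. This changes our complexes only by canonical quasi-isomorphisms. We trivialize $L$ by $\mathsf e$ on $\bK^+$ and by $F^*\mathsf e$ on $\bK^-$. The $\chi$-twist of $\bM(R)$ then becomes $\eta_\Lambda\bM(R)\subset\bK(R)$, where $\eta_\Lambda=(\eta,F^*\eta)$.

\emph{Step 1: the twist of $J$.} Let $R$ be a $\Lambda_r$-module of finite length. Define $v_j:X_r\to X$ by $v_j(A,P)=A/\lr{p^{r-j}P}$. We trivialize the $\chi$-twist of $\cP_r$ by $v_0^*\mathsf e$, so that its module of sections becomes $\eta_rM$ with $\eta_r=v_0^*\eta$. Let $J_\chi$ be the twist of $J$, written in these trivializations.

By Proposition \ref{prop: Radon}, $U$ carries multiplication by $v_{j+1}^*f$ to multiplication by $v_j^*f$. Hence $U^{r-1}$ is linear with respect to $v_r$ on its source and $v_1$ on its target. Consider the functions
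\[
u_1=\frac{v_r^*s}{v_0^*s},\quad\zeta_1=\frac{v_0^*\mathsf e}{v_r^*\mathsf e}\quad\text{on }M_{\geq1},\qquad
u_2=\frac{v_1^*s}{F^*s},\quad\zeta_2=\frac{v_1^*\mathsf e}{F^*\mathsf e}\quad\text{on }M_r,
\]
extended by $1$ on $M_0$. The $u_i$ are global units. The $\zeta_i$ are locally constant functions on the punctures, with values in $\mu_m$. The linearity of $U^{r-1}$ gives
\begin{equation}
\label{eq: twisted J}
J_\chi=\zeta_2J\zeta_1,\qquad J\,(\zeta_1u_1\eta_r)\,J^{-1}=\zeta_2^{-1}u_2\eta_\Lambda.
\end{equation}

The curve $X_r$ has a single point over each supersingular point $A$, and all the isogenies involved reduce there to powers of Frobenius. The map $J$ sends the expansions of $M_{\geq1}$ at $A$ to those of $M^-$ at the point $A_1$ with $F^rA_1=F^{r-1}A$, that is, with $FA_1=A$. It transports $\mathsf e$ to $F^*\mathsf e$. So the constants $\zeta_1$ and $\zeta_2$ cancel at the supersingular points, and \eqref{eq: twisted J} remains true if we replace both by $1$ there. We do so. Each $\zeta_i$ now preserves the lattice.

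\emph{Step 2: the $\Lambda$-adic basis.} Since $J_\chi=J$ at the supersingular points, our trivializations identify the stable lattices for $\chi$ and for $1$ when $R$ is a $\Lambda_r$-module. Passing to subquotients, as in Proposition \ref{prop: lattice}, gives the same for every $R$. Thus
\[
\BO_R^\bullet(1)\simeq R\Gamma(\bM(R),\bL),\qquad\BO_R^\bullet(\chi)\simeq R\Gamma(\eta_\Lambda\bM(R),\bL).
\]
The automorphism $\eta_\Lambda^m=(s^m,F^*s^m)$ preserves $\bM(R)$. For an Artinian local quotient $R$ of $\Lambda$, \S\ref{subsec: det} therefore provides the element $\tau(\eta_\Lambda)^2$, which is compatible with base change. In the limit we obtain a $\Lambda$-basis of
\[
\big(\det\BO_\Lambda^\bullet(\chi)\otimes\det\BO_\Lambda^\bullet(1)^{-1}\big)^{\otimes2m}.
\]
Let $\cT$ be its ratio to the canonical element over the total fraction ring. A basis of $\det\BO_\Lambda^\bullet(\sigma)$ is $\xi_\sigma$ times the canonical element, so $\cT$ generates $(\xi_\chi/\xi_1)^{2m}$.

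\emph{Step 3: specialization.} Fix $\psi$, with values in a finite extension $O'$ of $O$. Put $\cF=\cP_r\otimes_{\Lambda_r,\psi}O'$ and $R=O'/p^j$. The reduction of $\tau(\cF)$ is $\tau(\eta_r)$. By \eqref{eq: twisted J}, the map $J_\chi$ factors as
\[
\eta_rM=u_1\eta_rM\xrightarrow{\ \zeta_1\ }\zeta_1u_1\eta_rM\xrightarrow{\ J\ }\zeta_2^{-1}u_2\eta_\Lambda\bM\xrightarrow{\ \zeta_2\ }u_2\eta_\Lambda\bM=\eta_\Lambda\bM.
\]
The middle arrow preserves $\tau^2$ by transport of structure. The two equalities and the other two arrows preserve it by Lemma \ref{lem: invariance}. This holds for all $j$, so the basis of Step 2 specializes to $\tau(\cF)^2$.

The generic fiber of $\cF$ is the direct image of the line bundle $N$ of Lemma \ref{lem: theta}. Hence $\cT(\psi)=T(N)^2$ for a theta quotient $T$. Theta quotients are defined over $\overline\Q$, by their uniqueness, and that lemma completes the proof.
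\end{proof}

\section{Valuations of central values}
\label{sec: valuations}

It remains to compute the valuation of $Z^\alg(1,\psi)$. We use the Riemann--Roch theorem on the regular models.

\subsection{Functorial Riemann--Roch}

Write $\cK$ for the relative dualizing sheaf of a curve and $\lr{\ ,\ }$ for the Deligne pairing. We use the following results.
\begin{enumerate}
\item[(C)] On a proper flat local complete intersection curve, there is a canonical isomorphism $\lambda(N)^2\cong\lr{N,N\cK^{-1}}\otimes\lambda(\cO)^2$. On a smooth curve, there is also a canonical isomorphism $\lambda(\cO)^{12}\cong\lr{\cK,\cK}$. Both commute with base change. Over $\C$ they are isometries for the Quillen metrics, up to a factor $c^{g-1}$ with $c$ an absolute constant \cite{De2, GS}.
\item[(D)] Let $S$ be a regular proper flat curve over $W$. The second isomorphism on the generic fiber carries a basis of $\lr{\cK,\cK}$ to $p^{c_2}$ times a basis of $\lambda(\cO)^{12}$. Here $c_2$ is the degree of the localized second Chern class of $\Omega_{S/W}$ \cite{Bl, Sai}.
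\end{enumerate}

Let $Y\to X_{\overline\Q}$ be \'etale of degree $d$, and let $L$ be a torsion line bundle on $Y$ such that $N=\omega\otimes L$ is acyclic. By (C),
\[
\lambda(N)^{24}\cong\lr{N^2\cK_Y^{-1},N^2\cK_Y^{-1}}^3\otimes\lr{\cK_Y,\cK_Y}^{-1}.
\]
The bundle $N^2\cK_Y^{-1}$ is torsion, so a power of the first factor is canonically trivial. Also $\lr{\cK_Y,\cK_Y}=\lr{\cK_X,\cK_X}^d$. We obtain a basis of $\lambda(N)\lambda(\omega)^{-d}$, well defined up to roots of unity, of Quillen norm 1.

Let $\vartheta(Y,L)\in\overline\Q^\times$ be the ratio of this basis to the canonical element. Its formation is Galois equivariant up to roots of unity. The canonical element of $\lambda(N)$ has squared norm $(\det\Delta_N)^{-1}$. Writing $Z(s;Y,L)$ for the Selberg zeta function of $(Y,L)$, we get from (A) that
\begin{equation}
\label{eq: vartheta}
|\vartheta(Y,L)|^2=Z(\half;Y,L)\big/Z(\half)^d.
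\end{equation}

For a coherent sheaf supported on the special fiber of a regular surface, let $\ch_2$ be the degree of the second component of its localized Chern character. It is additive, and finite flat pullback multiplies it by the degree. For a line bundle $G$ and an effective vertical divisor $D$, we have $\ch_2(G|_D)=G\cdot D-D^2/2$.

\begin{lem}
\label{lem: RR}
Let $S$ be a regular surface, finite flat over $X_W$, with generic fiber $Y$ and ramification divisor $\mathfrak d$. Let $\mathcal L$ extend $L$ to $S$, and suppose that a power of $\mathcal L$ is defined by the same multiple of a vertical $\Q$-divisor $E$. Then
\[
v(\vartheta(Y,L))=\len H^1(S,\omega\otimes\mathcal L)-d\,\len H^1(X_W,\omega)+\delta,
\]
where $\delta=\frac18(2E-\mathfrak d)^2-\frac1{12}\ch_2(\Omega_{S/X})$.
\end{lem}

\begin{proof}
With respect to an integral basis of $\lambda(N)$, the canonical element has order $-\len H^1$. We have $\cK_S=\cK_X(\mathfrak d)$. By (C) and (D), the basis defining $\vartheta$ has order
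\[
\tfrac18(2E-\mathfrak d)^2-\tfrac1{24}(2\,\cK_X\cdot\mathfrak d+\mathfrak d^2)+\tfrac1{12}c_2.
\]
The exact sequence $0\to\Omega_{X/W}\otimes\cO_S\to\Omega_{S/W}\to\Omega_{S/X}\to0$ gives
\[
c_2=\cK_X\cdot\mathfrak d+\tfrac12\mathfrak d^2-\ch_2(\Omega_{S/X}).
\]
Substituting this shows that the order is $\delta$.
\end{proof}

\subsection{Intersection numbers}

Let $S_1=X_r/\mu_{p-1}$ and $S_p=Y_r/\mu_{p-1}$, where $\mu_{p-1}$ acts by diamond operators. For $i\in\{1,p\}$, let $\mathcal L_a$ be the eigensheaf on $S_i$ for the $a$th power character. Put
\[
q=p^{2r-2},\qquad b=\frac{q-1}{12}+\frac{(p-1)^2}2B_2\Big(\frac a{p-1}\Big).
\]

\begin{lem}
\label{lem: delta}
The surfaces $S_i$ are regular. The number $\delta$ attached to $(S_i,\mathcal L_a)$ is
\[
\delta_i=-\frac w{p-1}\Big(ib+\frac{rq(p^2-1)}{12\,i}\Big).
\]
\end{lem}

\begin{proof}
We pull everything back to $X_r$, which has degree $i(p-1)$ over $S_i$. Let $C$ be the special fiber of $X_r$. Let $D$ and $D_0$ be the Cartier divisors $Q=0$ and $P=0$. Each has conormal bundle $\omega$. The zero section has exact order $p$ precisely in characteristic $p$. Hence $D_0\cong X_{\overline\F_p}$, and $D\supset D_0$ is $\cG[p^{r-1}]$ over this curve, of degree $q$. Therefore
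\[
\omega\cdot C=q(p^2-1)w,\qquad\omega\cdot D=-D^2=qw,\qquad D\cdot D_0=D_0^2=-w.
\]

We need three sheaves of differentials.
\begin{itemize}
\item The scheme $X_r$ is closed in $\cG[p^r]$, whose sheaf of differentials is $\omega/p^r$. A local equation for $\cG[p^r]$ is the product of an equation for $X_r$ and an equation for $\cG[p^{r-1}]$. Differentiating gives $\Omega_{X_r/X}=\omega|_{rC-D}$, with $\ch_2=w\big(rq(p^2-1)-q/2\big)$.
\item The map $X_r\to Y_r$ is a $\lr Q$-torsor, and $\lr Q$ is the sum of the $p$ sections $jQ$. Hence $\Omega_{X_r/Y_r}=\omega|_{(p-1)D}$, with $\ch_2=wq(p^2-1)/2$.
\item The group $\mu_{p-1}$ acts freely on $X_r$ away from $D_0$. It fixes $D_0$ and acts on its conormal bundle by the tautological character. The same holds on $Y_r$ for the divisor on which $P$ vanishes in $\cG/\lr Q$. That divisor pulls back to $pD_0$, so it has degree 1 over $X_{\overline\F_p}$ and is smooth. Thus $S_i$ is regular. The differentials of the quotient map pull back to $\cO(-iD_0)|_{(p-2)iD_0}$, with $\ch_2=wi^2p(p-2)/2$.
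\end{itemize}
The last item also shows that $E=-aiD_0$. We have $\mathfrak d=rC-i(D+(p-2)D_0)$. On $X_r$ we therefore find
\begin{align*}
(2E-\mathfrak d)^2&=-wi^2\big(q-1+(p-1-2a)^2\big),\\
\ch_2(\Omega_{S_i/X})&=w\big(rq(p^2-1)-\tfrac12i^2(q-1+(p-1)^2)\big).
\end{align*}
Since $\frac18(p-1-2a)^2-\frac1{24}(p-1)^2=\frac12(p-1)^2B_2(\frac a{p-1})$, these give
\[
i(p-1)\,\delta_i=-w\big(i^2b+\tfrac1{12}rq(p^2-1)\big).\qedhere
\]
\end{proof}

\begin{thm}
\label{thm: valuation}
The number $Z^\alg(1,\psi)$ is algebraic, and $v(Z^\alg(1,\psi))=2\,v(\xi_1(\psi))$.
\end{thm}

\begin{proof}
Put $z(\psi)=Z(\half,1,\psi)/Z(\half)^n$. Our curves $Y$ are defined over $\Q$, and complex conjugation carries $L$ to $L^{-1}$. So the left side of \eqref{eq: vartheta} is $\vartheta(Y,L)\vartheta(Y,L^{-1})$, up to a root of unity. Taking $Y$ of level $\Gamma_0(p^r)$, we see that $z(\psi)$ is algebraic and is Galois equivariant in $\psi$ up to roots of unity.

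There are $\nu=p^{r-2}(p-1)$ characters $\psi$ with given $r$ and $a$. They are conjugate over $\Q_p$, so the numbers $z(\psi)$ have the same valuation. By the Artin formalism, their product is $|\vartheta(S_1,\mathcal L_a)/\vartheta(S_p,\mathcal L_a)|^2$.

Take $O=W$. By Theorem \ref{thm: BO}(1) and (3),
\[
\len H^1(S_1,\omega\otimes\mathcal L_a)-\len H^1(S_p,\omega\otimes\mathcal L_a)=\nu\,v(\xi_1(\psi)).
\]
By Lemma \ref{lem: delta},
\[
\delta_1-\delta_p=w\Big(b-\frac{rq(p^2-1)}{12p}\Big)=-\frac{\nu\,w\,\epsilon(\psi)}2.
\]
Neither quantity changes when $\psi$ is replaced by $\psi^{-1}$, by Theorem \ref{thm: BO}(4) and the identity $B_2(1-x)=B_2(x)$. The degrees of $S_1$ and $S_p$ over $X$ differ by $\nu n$. Lemma \ref{lem: RR} now gives
\[
v(z(\psi))=2\,v(\xi_1(\psi))-2n\,\len H^1(X_W,\omega)-w\,\epsilon(\psi),
\]
which is the assertion.
\end{proof}

\subsection{Proofs of the main results}
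\label{subsec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $\xi_1\in W[\![\Z_p^\times]\!]$ and put $c_\psi=\xi_1(\psi)^2/Z^\alg(1,\psi)$. By Theorem \ref{thm: valuation}, this is a $p$-adic unit.

Let $\sigma$ be a type. By Brauer's theorem for virtual representations of dimension zero \cite[Prop.~1.5]{De1}, we can write
\[
\sigma-(\dim\sigma)\cdot1=\sum_in_i\,\Ind_{K_i}^K(\chi_i-1),
\]
where the $n_i$ are integers, the $K_i$ are open subgroups containing $\cO_{B,\ell}^\times$, and $\chi_i$ is a type of $K_i$ of dimension 1. Let $m_i$ be the order of $\chi_i$, and let $\cT_i$ be given by Theorem \ref{thm: quotient} at level $K_i$. Choose $h$ divisible by every $2m_i^2$, and put
\[
\cZ_\sigma=\xi_1^{2h\dim\sigma}\prod_i\cT_i^{\,n_ih/m_i}.
\]
By Theorem \ref{thm: BO}(5), $\cZ_\sigma$ generates $(\xi_\sigma)^{2h}$. By the Artin formalism for Selberg zeta functions,
\[
\cZ_\sigma(\psi)=\big(c_\psi Z^\alg(1,\psi)\big)^{h\dim\sigma}\left(\frac{Z(\half,\sigma,\psi)}{Z(\half,1,\psi)^{\dim\sigma}}\right)^h=\big(c_\psi^{\dim\sigma}Z^\alg(\sigma,\psi)\big)^h.
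\]
The quotient in the middle is algebraic by Lemma \ref{lem: theta}, so $Z^\alg(\sigma,\psi)$ is algebraic as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: intro}]
For (1), choose a common $h$ and take $\cZ_\sigma/\cZ_{\sigma'}$. It is unique because every component of $\Lambda$ contains infinitely many $\psi$. Part (2) follows from Weierstrass preparation, since $\psi(1+p)$ has order $p^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: CG intro}]
The first statement is Theorem \ref{thm: Galois}. The same theorem shows that, on the component of $\psi$, the element $\xi_1$ is divisible by $([1+p]-(1+p)^{k-1})^{s_k}$ for each $k\geq3$ with $k\equiv a+1\pmod{p-1}$. The linear factors are pairwise coprime, and each has valuation $1/(p-1)$ at a character of conductor $p^2$. The inequality now follows from Theorem \ref{thm: valuation}.
\end{proof}

\end{document}
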